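# A Classical Linear Dependent Type Theory based on Contraposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present $\lambda_{\mathsf{CLD}}$, a dependent type theory for classical linear logic. Negation is involutive, types may depend on arbitrary linear terms, and dependent products and sums over a linear variable are De Morgan duals. The theory has impredicative higher-order polymorphism, induction, identity types and large elimination. Dependent elimination applies to every term, including terms that capture their continuation. Without linearity, this combination is known to be inconsistent. We prove that $\lambda_{\mathsf{CLD}}$ is confluent, strongly normalizing and consistent, that closed existential proofs evaluate to correct numerical witnesses, and that the theory is conservative over Multiplicative Exponential Linear Logic. The proof indexes each reducibility candidate by two semantic values, one for a term and one for its consumer, and uses contra-substitution to propagate the second index. We also show that allowing erased equality proofs to use linear hypotheses makes the theory inconsistent.

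## 1 Introduction

Linear Logic (LL) [8] combines an involutive negation with a deterministic notion of computation. Barenbaum, Bonelli and Lerena [2] recently presented its multiplicative exponential fragment (MELL) as a functional calculus. Alongside application, their calculus has *contra-application*, which turns $t:A\multimap B$ and $s:B^\perp$ into $t\blacktriangledown s:A^\perp$. It computes by *contra-substitution*, which re-roots a term at one of its linear variables.

One of their motivations is to provide a foundation for proof assistants. For that purpose one must be able to state a property of a program, and to prove it by analysing the program's result. This paper shows that classical linear logic supports both.

**Tensions Between Classical Symmetries and Dependent Types.** Dependent elimination assumes that a term of type $\Sigma x{:}A.B$ stands for one definite pair. A classical proof may instead offer one witness, backtrack, and offer another. Herbelin [10] used this to derive $0=1$ from strong sums and control operators. Classical dependent calculi therefore restrict dependencies to values, or to terms that behave like values [13, 15].

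**Intuitionistic Linear Systems.** In one family of linear dependent type theories, types depend only on unrestricted variables [3, 12, 25, 27]. In another, types may also mention linear variables [1, 6, 7, 14]. Both families are intuitionistic.

Two usual routes to consistency are closed in the classical case. Forgetting linearity leads to the setting of Herbelin's paradox. Forgetting dependencies is impossible under large elimination, where the shape of a type depends on a value. We ask whether involutive negation, dependency on linear terms and unrestricted dependent elimination can coexist.

**Towards a Classical Linear Type Theory.** In the standard interpretation by orthogonality, a term of type $A^\perp$ must interact correctly with *every* term of type $A$. Dependent elimination does not fit this scheme. Suppose that we eliminate $s:\Sigma x{:}A.B$ with result type $C(s)$, and pass the result to a consumer of $C(s)$. The context surrounding $s$ is then correct only for pairs equal to $s$. Yet $s$ may capture that context as if it had type $(\Sigma x{:}A.B)^\perp$.

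**The Pointwise Contraposition Principle.** We interpret a type as a family $[\![A]\!](d,g)$ of reducibility candidates. The index $d$ describes a term, and $g$ describes the one consumer that it will meet. Negation exchanges the indices. When a pair $(d_1,d_2)$ meets a function $g$, its second component meets the application $g\bullet d_1$, and its first component meets the contra-application $g\blacktriangledown d_2$. More generally, contra-substitution computes the consumer of each linear variable. A hypothesis then needs to be correct only for that consumer, which is exactly what dependent elimination provides. This bookkeeping comes from the Dialectica interpretation of linear logic [19, 20, 24].

**Summary of contributions.** We define $\lambda_{\mathsf{CLD}}$ and prove confluence (Prop. 4). The main result, Thm. 14, establishes strong normalization, consistency, canonicity and the numerical existence property. To our knowledge, these are the first such results for a classical linear theory with linear dependency and no value restriction. The theory proves a choice principle (Prop. 15) and is conservative over MELL (Prop. 16). Prop. 17 shows that a natural extension is inconsistent.

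The system is in Curry style and, as in Nuprl [4], closure of typing under reduction is one of its rules. Proofs are in the appendix.

## 2 Preliminaries

**The graph model.** Let $D=\mathcal P(\mathbb N)$, ordered by inclusion. The map $(d,e)\mapsto\{2i\mid i\in d\}\cup\{2i+1\mid i\in e\}$ is an order isomorphism, by which we identify $D\times D$ with $D$. Thus **every element of $D$ is a pair**. There are continuous operations of application and abstraction such that $(\boldsymbol\lambda x.f(x))\cdot d=f(d)$ for every Scott-continuous $f$ [23]. For $g=(g_1,g_2)$ we put
$$g\bullet d:=g_1\cdot d\qquad\qquad g\blacktriangledown d:=g_2\cdot d.$$

**Developments.** A *development* of a set of redexes is a reduction that contracts only their residuals. It is *complete* if none remain. In an orthogonal combinatory reduction system, all developments are finite, and all complete developments of a given set end in the same term [11].

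**Phase semantics.** The *facts* of a phase model form a complete lattice. It carries an involution, a tensor distributing over joins, and an operation $!$, which validate the rules of LL. A MELL formula is provable if and only if its interpretation contains the fact $\mathbf 1$ in every phase model [8].

## 3 A Contraposition-Based Calculus with Dependent Types

We use *linear* variables $a,b,k$, *unrestricted* variables $u,v,x,y,z$, and *numeral* variables $n,m$. The syntax follows the tradition of [5, 18]:
$$
\begin{array}{lrcl}
\text{(Numerals)}& w&::=&n\mid 0\mid \mathsf S w\\
\text{(Patterns)}& p&::=&a\mid\langle a,b\rangle\mid\ !u\\
\text{(Terms)}& t,s,r&::=&a\mid u\mid\langle t,s\rangle\mid\ !t\mid\mu p.c\mid w\mid\mathsf{case}(n.t;s)\mid\mathsf{rec}(w;t;n.u.s)\\
\text{(Commands)}& c&::=&t\bowtie s
\end{array}
$$
A command is a contradiction between two terms. We write $\bar i$ for $\mathsf S^i0$. A term is **closed** if it has no free variables of any sort.

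The **boxes** are the subterm $t$ of $!t$ and of $\mathsf{case}(n.t;s)$, and the subterms $t,s$ of $\mathsf{rec}(w;t;n.u.s)$. We require that each linear variable, free or bound, has exactly one occurrence, and that boxes have no free linear variables.

The constructs of natural deduction, and contra-substitution, are abbreviations:
$$
\begin{array}{rclrcl}
\lambda a.t&:=&\mu\langle a,k\rangle.(t\bowtie k)& t\{a\backslash\!\backslash s\}&:=&\mu a.(t\bowtie s)\\
t\bullet s&:=&\mu k.(t\bowtie\langle s,k\rangle)& t[p:=s]&:=&\mu k.(s\bowtie\mu p.(t\bowtie k))\\
t\blacktriangledown s&:=&\mu k.(t\bowtie\langle k,s\rangle)\quad& t[n:=s]&:=&\mu k.(s\bowtie\mathsf{case}(n.t;k))
\end{array}
$$

### 3.1 Structural equivalence and reduction

**Definition 1 (Structural equivalence).** The **net** of a term or command is a graph of cells and wires. It has a loose end for each free linear variable. The net of a term has one further loose end, its **root**.

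- The net of $a$ is a wire from the root to the end $a$.
- The net of $t\bowtie s$ joins the roots of the nets of $t$ and $s$.
- The net of $\mu a.c$ is that of $c$, with the end $a$ as root.
- Every other construct adds a **cell**, whose *principal port* is wired to the root. Its *auxiliary ports* are attached to the roots of $t,s$ in $\langle t,s\rangle$, to the ends $a,b$ in $\mu\langle a,b\rangle.c$, and to the root of $s$ in $\mathsf{case}(n.t;s)$. The other cells have no auxiliary ports. In particular, the cell of $\mu!u.c$ is placed beside the net of $c$.

Cells are labelled with their construct, their variable or numeral if any, and the nets of their boxes. A bound occurrence of $u$ or $n$ is a pointer to its binding cell. We write $t\equiv s$ when the nets are isomorphic, and likewise for commands.

Nets are built compositionally, so $\equiv$ is a congruence and is stable under substitution. For example,
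$$t\bowtie s\equiv s\bowtie t\qquad(\mu a.c)\bowtie s\equiv c\{a:=s\}\qquad\mu a.(t\bowtie a)\equiv t.$$
The clauses that define contra-substitution for the multiplicative calculus of [2] become instances of $\equiv$. For instance, if $a$ occurs in $t_2$, then $(t_1\bullet t_2)\{a\backslash\!\backslash s\}\equiv t_2\{a\backslash\!\backslash\, t_1\blacktriangledown s\}$.

**Definition 2 (Reduction).** *Pre-reduction* $\to_\beta$ is the contextual closure of the following axioms and of the mirror images of the first three:
$$
\begin{array}{rcl}
\langle t,s\rangle\bowtie\mu\langle a,b\rangle.c&\mapsto&c\{a:=t\}\{b:=s\}\\
!t\bowtie\mu!u.c&\mapsto&c\{u:=t\}\\
w\bowtie\mathsf{case}(n.t;s)&\mapsto&t\{n:=w\}\bowtie s\\
\mathsf{rec}(0;t;n.u.s)&\mapsto&t\\
\mathsf{rec}(\mathsf Sw;t;n.u.s)&\mapsto&s\{n:=w\}\{u:=\mathsf{rec}(w;t;n.u.s)\}
\end{array}
$$
*Reduction* $\to$ is pre-reduction modulo $\equiv$. We write $\twoheadrightarrow$ for the transitive closure of $\to\cup\equiv$. *Convertibility* is the equivalence relation it generates.

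In particular, $(\lambda a.t)\bullet s\to t\{a:=s\}$ and $(\lambda a.t)\blacktriangledown s\to t\{a\backslash\!\backslash s\}$.

A **cut** of a net is a wire between two principal ports, at any box depth. A term or command is **flat** if none of its subcommands has a side of the form $\mu a.c$.

**Lemma 3 (Lifting; proof in App. A).** Every term or command is equivalent to a flat one. In a flat one, each cut of the net is a subcommand whose two sides are the cells concerned. The net produced by a $\to_\beta$ step depends only on the original net and on the contracted cut or $\mathsf{rec}$ cell.

**Proposition 4 (Confluence; proof in App. A).** Reduction is confluent modulo $\equiv$, even on untyped terms.

### 3.2 Types

**Definition 5 (Types and conversion).** Kinds are $\kappa::=\star\mid\iota\to\kappa\mid\kappa\to\kappa$, where $\iota$ classifies terms. Let $\xi$ range over operator variables $X$ of any kind and over unrestricted variables, which have sort $\iota$. **Type operators** are the simply kinded expressions
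$$
\begin{array}{rcl}
T,A,B,C&::=&X\mid\lambda\xi.T\mid T\,T'\mid T\,t\mid T[q:=t]\mid\mathsf{Rec}(w;T;n.X.T')\\
&\mid&A^\perp\mid\Sigma x{:}A.B\mid\ !A\mid\exists\xi.A\mid\mathsf{Nat}\mid t\doteq s\\
q&::=&\langle x,y\rangle\mid\ !x\mid n
\end{array}
$$
The second line forms **types**, that is, operators of kind $\star$, from types and terms. The constructs $T[q:=t]$ and $\mathsf{Rec}$ provide large elimination at every kind.

The terms inside a type are arbitrary. *Their free linear variables are read as unrestricted variables of the same name*, so mentioning a resource does not consume it.

**Conversion** $\simeq$ is the least congruence containing $\beta$-conversion of operators, convertibility of terms, and
$$
\begin{array}{c}
A^{\perp\perp}\simeq A\qquad T[\langle x,y\rangle:=\langle t,s\rangle]\simeq T\{x:=t,y:=s\}\\
T[!x:=\ !t]\simeq T\{x:=t\}\qquad T[n:=w]\simeq T\{n:=w\}\qquad \mathsf{Rec}(0;T;n.X.T')\simeq T\\
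\mathsf{Rec}(\mathsf Sw;T;n.X.T')\simeq T'\{n:=w\}\{X:=\mathsf{Rec}(w;T;n.X.T')\}
\end{array}
$$

The remaining connectives are defined by duality:
$$\Pi x{:}A.B:=(\Sigma x{:}A.B^\perp)^\perp\qquad ?A:=(!A^\perp)^\perp\qquad\forall\xi.A:=(\exists\xi.A^\perp)^\perp.$$
When $x$ is not free in $B$, we write $A\otimes B$ and $A\multimap B$ for the sum and the product.

Judgements are $\Delta;\Gamma\vdash t:A$ and $\Delta;\Gamma\vdash c$, where $\Delta$ types unrestricted variables and $\Gamma$ types linear ones. A pattern $p$ **matches** a type $P$ with **bindings** $\Theta$ in four cases:

| $P$ | $p$ | $\Theta$ |
|---|---|---|
| $A$ | $a$ | $a:A$ |
| $\exists\xi.A$ | $a$ | $a:A$, with eigenvariable $\xi$ |
| $\Sigma x{:}A.B$ | $\langle a,b\rangle$ | $a:A,\ b:B\{x:=a\}$ |
| $!A$ | $!u$ | $u:A$ |

In $\Delta;\Gamma,\Theta$, an unrestricted binding is added to $\Delta$.

**Definition 6 (Valid $\lambda_{\mathsf{CLD}}$ typing judgements).** The environment $\Delta$ is shared by all judgements of a rule, and is shown only where it matters.
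$$
\frac{}{a:A\vdash a:A}\,\text{ax}\qquad
\frac{}{\Delta,u:A;\cdot\vdash u:A}\,\text{uax}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma'\vdash s:A^\perp}{\Gamma,\Gamma'\vdash t\bowtie s}\,\text{cut}
$$
$$
\frac{\Gamma\vdash t:A\quad\Gamma'\vdash s:B\{x:=t\}}{\Gamma,\Gamma'\vdash\langle t,s\rangle:\Sigma x{:}A.B}\,\text{i}\Sigma\qquad
\frac{\cdot\vdash t:A}{\cdot\vdash\ !t:\ !A}\,\text{i}!\qquad
\frac{\Gamma\vdash t:A\{\xi:=T\}}{\Gamma\vdash t:\exists\xi.A}\,\text{i}\exists
$$
$$
\frac{\Gamma,\Theta\vdash c}{\Gamma\vdash\mu p.c:P^\perp}\,\text{refute}\qquad
\frac{\Gamma\vdash s:P\quad\Gamma',\Theta\vdash t:C\{z:=p\}}{\Gamma,\Gamma'\vdash t[p:=s]:C\{z:=s\}}\,\text{elim}
$$
$$
\frac{}{\cdot\vdash w:\mathsf{Nat}}\,\text{iNat}\qquad
\frac{\Gamma\vdash r:\mathsf{Nat}\quad\cdot\vdash t:C\{z:=n\}}{\Gamma\vdash t[n:=r]:C\{z:=r\}}\,\text{eNat}
$$
$$
\frac{\Delta;\cdot\vdash t:C\{n:=0\}\quad\Delta,u:C;\cdot\vdash s:C\{n:=\mathsf Sn\}}{\Delta;\cdot\vdash\mathsf{rec}(w;t;n.u.s):C\{n:=w\}}\,\text{rec}
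$$
$$
\frac{}{\cdot\vdash 0:s\doteq s}\,\text{i}{\doteq}\qquad
\frac{\Gamma\vdash r:s_1\doteq s_2\quad\cdot\vdash t:C\{y:=s_1,z:=0\}}{\Gamma\vdash t[n:=r]:C\{y:=s_2,z:=r\}}\,\text{e}{\doteq}
$$
$$
\frac{\Gamma\vdash t:A\quad A\simeq B}{\Gamma\vdash t:B}\,\text{conv}\qquad
\frac{\Gamma\vdash t:A\quad t\twoheadrightarrow s}{\Gamma\vdash s:A}\,\text{red}
$$
In (i∃), $T$ is a term if $\xi$ has sort $\iota$. The freshness conditions are the usual ones:

- In (refute) and (elim), $p$ matches $P$ with bindings $\Theta$. The variables of $p$ and the eigenvariable are not free in $P$, in $C$, or in the conclusion.
- In (eNat) and (e≐), $n$ is not free in $C$ or in the conclusion. In (e≐) it is not free in the premises either.
- In (rec), $n$ and $u$ are not free in $\Delta$, and $u$ is not free in $C$.

A type $A$ is **inhabited** if $\cdot\,;\cdot\vdash t:A$ for some $t$.

**Discussion.** Unfolding the abbreviations gives the usual rules for dependent abstraction and application, with arbitrary arguments. It also gives dependent contraposition:
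$$\frac{\Gamma,a:A\vdash t:B\qquad\Gamma'\vdash s:B^\perp}{\Gamma,\Gamma'\vdash t\{a\backslash\!\backslash s\}:A^\perp}$$
Here $B$ may mention $a$, although $A$ and the other hypotheses may not.

Rule (elim) imposes no condition on the form of $s$. For example, given linear variables $f:(\mathsf{Nat}\multimap\mathsf{Nat})\multimap\mathsf{Nat}$ and $k:\mathsf{Nat}^\perp$, we have
$$\langle a,\langle b,0\rangle\rangle[\langle a,b\rangle:=f\blacktriangledown k]\ :\ \Sigma x{:}\mathsf{Nat}.\,\Sigma y{:}\mathsf{Nat}^\perp.\ f\blacktriangledown k\doteq\langle x,y\rangle.$$
This proves that a linear functional, run backwards, consists of a query and a continuation waiting for the answer.

We impose no formation rules on the terms inside types. Adding such rules would only remove derivations, and Thm. 13 would still apply to those that remain.

## 4 Strong Normalization and Canonicity

**Values and challenges.** A *valuation* $\gamma$ assigns elements of $D$ to linear and unrestricted variables, and natural numbers to numeral variables. It extends to numerals in the evident way. The update $\gamma[p:=d]$ assigns $d$ to the variable of $p$, or the two components of $d$ to its two variables.

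**Definition 7.** We define the **value** $|t|_\gamma\in D$ of a term. For each free linear variable $a$ we also define the **challenge** to $a$. It is written $|c|^a_\gamma$ for a command, and $|t|^a_\gamma(g)$ for a term whose consumer is $g\in D$. Unchanged valuations are omitted.
$$
\begin{array}{c}
|a|=\gamma(a)\qquad|u|=\gamma(u)\qquad|w|=\{\gamma(w)\}\qquad|\langle t,s\rangle|=(|t|,|s|)\qquad|!t|=|t|\\[3pt]
|\mu a.c|=|c|^a\qquad|\mu\langle a,b\rangle.c|=\big(\boldsymbol\lambda d.|c|^b_{\gamma[a:=d]},\ \boldsymbol\lambda d.|c|^a_{\gamma[b:=d]}\big)\\[3pt]
|\mu!u.c|=|\mathsf{case}(n.t;s)|=\varnothing\\[3pt]
|\mathsf{rec}(w;t;n.u.s)|=d_{\gamma(w)},\quad\text{where } d_0=|t|\text{ and } d_{i+1}=|s|_{\gamma[n:=i,u:=d_i]}
\end{array}
$$
$$
\begin{array}{c}
|a|^a(g)=g\qquad|\mu p.c|^a(g)=|c|^a_{\gamma[p:=g]}\qquad|\mathsf{case}(n.t;s)|^a(g)=|s|^a\big(\textstyle\bigcup_{i\in g}|t|_{\gamma[n:=i]}\big)\\[5pt]
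|\langle t,s\rangle|^a(g)=\begin{cases}|t|^a(g\blacktriangledown|s|)&a\in\mathsf{fv}(t)\\|s|^a(g\bullet|t|)&a\in\mathsf{fv}(s)\end{cases}\qquad
|t\bowtie s|^a=\begin{cases}|t|^a(|s|)&a\in\mathsf{fv}(t)\\|s|^a(|t|)&a\in\mathsf{fv}(s)\end{cases}
\end{array}
$$

By induction, these functions are continuous, and **the challenge to $a$ does not depend on $\gamma(a)$**. Challenges interpret contra-substitution, since $|t\{a\backslash\!\backslash s\}|=|t|^a(|s|)$. Because every element of $D$ is a pair, every pattern satisfies
$$|p|_{\gamma[p:=d]}=d.\tag{1}$$

**Lemma 8 (Invariance; proof in App. B).** Values commute with substitution. If $t\twoheadrightarrow s$, then $t$ and $s$ have the same value and the same challenges.

**Safety.** A **constructor** is a term of one of the forms $\langle t,s\rangle$, $\mu\langle a,b\rangle.c$, $!t$, $\mu!u.c$, $w$ or $\mathsf{case}(n.t;s)$. A **clash** is a cut between two constructor cells that is not a redex. A term or command is **safe** if it is strongly normalizing and neither it nor any of its reducts contains a clash.

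Safety is preserved by $\twoheadrightarrow$. Reduction steps and clashes persist under contexts and substitutions. Hence the subexpressions of a safe expression are safe, and an expression with a safe substitution instance is safe. A free variable $u$ takes part in no redex or clash, so $u\bowtie t$ is safe exactly when $t$ is.

**Lemma 9 (Expansion; proof in App. B).** Let $c$ have no free linear variables. Suppose that $c$ is the left-hand side of a command axiom, or that $c=r\bowtie e$ with $r$ a $\mathsf{rec}$ redex. Let $c'$ result from contracting that redex. If $c'$, the terms and commands named in the axiom, and $e$ (if present) are safe, then $c$ is safe.

**Reducibility candidates.** Let $\mathcal T$ be the set of terms without free linear variables, and $U$ the set of unrestricted variables. For $\mathcal X\subseteq\mathcal T$ put
$$\mathcal X^\perp:=\{s\in\mathcal T\mid t\bowtie s\text{ is safe for all }t\in\mathcal X\}.$$
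Thus $U^\perp$ consists of the safe terms in $\mathcal T$. A **candidate** is a set $\mathcal X=\mathcal X^{\perp\perp}$ with $U\subseteq\mathcal X\subseteq U^\perp$. Candidates are closed under $\twoheadrightarrow$, and the orthogonal of a candidate is a candidate. Each set $G\subseteq U^\perp$ of *generators* determines a candidate $\mathsf{cl}\,G:=(G\cup U)^{\perp\perp}$, and
$$(\mathsf{cl}\,G)^\perp=G^\perp\cap U^\perp.\tag{2}$$

**Definition 10 (Interpretation of types).** The kind $\star$ denotes the set of all functions from $D\times D$ to candidates. The sort $\iota$ denotes $D$, and arrow kinds denote full function spaces. Valuations are extended to operator variables. We put
$$
\begin{array}{rcl}
[\![A^\perp]\!]_\gamma(d,g)&=&[\![A]\!]_\gamma(g,d)^\perp\\[2pt]
[\![\Sigma x{:}A.B]\!]_\gamma((d_1,d_2),g)&=&\mathsf{cl}\{\langle t,s\rangle\mid t\in[\![A]\!]_\gamma(d_1,g\blacktriangledown d_2),\ s\in[\![B]\!]_{\gamma[x:=d_1]}(d_2,g\bullet d_1)\}\\[2pt]
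[\![!A]\!]_\gamma(d,g)&=&\mathsf{cl}\{!t\mid t\in\bigcap_{h\in D}[\![A]\!]_\gamma(d,h)\}\\[2pt]
[\![\exists\xi.A]\!]_\gamma(d,g)&=&\mathsf{cl}\bigcup_V[\![A]\!]_{\gamma[\xi:=V]}(d,g)\\[2pt]
[\![\mathsf{Nat}]\!]_\gamma(d,g)&=&\mathsf{cl}\{\bar i\mid d=\{i\}\}\\[2pt]
[\![t\doteq s]\!]_\gamma(d,g)&=&\mathsf{cl}\{0\mid d=\{0\}\text{ and }|t|_\gamma=|s|_\gamma\}
\end{array}
$$
Variables, abstraction, application and $\mathsf{Rec}$ have their set-theoretic meanings, and a term argument denotes its value. Finally, $[\![T[q:=t]]\!]_\gamma=[\![T]\!]_{\gamma[q:=|t|_\gamma]}$. When $q=n$, this update assigns $i$ if $|t|_\gamma=\{i\}$, and assigns $0$ if $|t|_\gamma$ is not a singleton.

By Lem. 8 and induction on operators, the interpretation commutes with substitution. It therefore validates each equation of Def. 5, so convertible types have equal interpretations.

**Definition 11 (Semantic typing).** Let $\rho$ be a substitution that sends each numeral variable $n$ to $\overline{\gamma(n)}$. It is **compatible** with $\Delta;\Gamma$ for $t$ at $(\gamma,g)$ if

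1. $\rho(u)\in\bigcap_h[\![B]\!]_\gamma(\gamma(u),h)$ for each $u:B$ in $\Delta$, and
2. $\rho(a)\in[\![B]\!]_\gamma(\gamma(a),|t|^a_\gamma(g))$ for each $a:B$ in $\Gamma$.

We write $\Delta;\Gamma\models t:A$ if $t\rho\in[\![A]\!]_\gamma(|t|_\gamma,g)$ for all $\gamma$, all $g$ and all compatible $\rho$. For a command, compatibility uses $|c|^a_\gamma$, and $\Delta;\Gamma\models c$ means that $c\rho$ is always safe.

The next lemma resolves the difficulty described in the introduction. It allows $\Gamma$ to mention the variables of $p$, and certifies $\mu p.c$ as a consumer of the single value $d$.

**Lemma 12 (Matching; proof in App. C).** Let $p$ match $P$ with bindings $\Theta$, and suppose that $\Delta;\Gamma,\Theta\models c$. Assume that the variables of $p$ are not free in $P$, and that the eigenvariable, if any, is not free in $\Delta,\Gamma,c$. If $\rho$ is compatible with $\Delta;\Gamma$ for $c$ at $\gamma[p:=d]$, then
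$$(\mu p.c)\rho\in[\![P]\!]_\gamma(d,|\mu p.c|_\gamma)^\perp.$$

**Theorem 13 (Adequacy; proof in App. C).** Every derivable judgement holds with $\models$ in place of $\vdash$.

**Theorem 14 (Main theorem; proof in App. C).** The following hold in $\lambda_{\mathsf{CLD}}$.

1. **Strong normalization.** Every typable term, open or closed, is strongly normalizing and never reduces to a term containing a clash. Its normal form is unique up to $\equiv$. Convertibility of typable terms is decidable.
2. **Consistency.** No type is inhabited together with its negation.
3. **Canonicity.** Every closed term of type $\mathsf{Nat}$ reduces to a unique numeral. If $t,s$ are two such terms and $t\doteq s$ is inhabited, then they reduce to the same numeral.
4. **Existence property.** If $t$ is a closed term of type $\Sigma x{:}\mathsf{Nat}.B$, for any $B$, then $t\twoheadrightarrow\langle\bar i,s\rangle$ for some $i$ and $s$, and $B\{x:=\bar i\}$ is inhabited.

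In items 3 and 4, the typing environments are empty.

## 5 Expressiveness and Limits

**Unrestricted products.** If $\Delta,u:A;\Gamma\vdash t:B$ and $u$ is not free in $\Delta,\Gamma,A$, then
$$\Delta;\Gamma\vdash\lambda a.t[!u:=a]\ :\ \Pi z{:}\,!A.\,B[!u:=z].$$
Applying this term to $!s$ gives type $B\{u:=s\}$. These are the rules of the ordinary dependent product.

**Additives.** Define
$$\mathsf{If}(t,A,B):=\mathsf{Rec}(n;A;m.X.B)[n:=t]\qquad A\oplus B:=\Sigma x{:}\mathsf{Nat}.\,\mathsf{If}(x,A,B),$$
and let $\&$ be the dual of $\oplus$. The injections are $\langle0,t\rangle$ and $\langle\bar1,t\rangle$. If $t_0:A\multimap C$ and $t_1:B\multimap C$ have no free linear variables, then
$$a:\mathsf{Nat}\vdash\mathsf{rec}(n;t_0;m.u.t_1)[n:=a]\ :\ \mathsf{If}(a,A,B)\multimap C.$$
This gives case analysis, after any shared linear hypotheses are abstracted into $C$. Each linear variable still occurs exactly once. By Thm. 14, if $A\oplus B$ is inhabited, then so is $A$ or $B$.

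**Choice.** Martin-Löf's proof of choice carries over.

**Proposition 15 (Choice; proof in App. D).** For all $A,B,R$, the following type is inhabited:
$$!(\Pi x{:}A.\,\Sigma y{:}\,!B.\ !R)\ \multimap\ \Sigma z{:}(\Pi x{:}A.\,!B).\ \Pi x{:}A.\ R\{y:=z\bullet x\}.$$

**Conservativity.** Mentioning linear variables in types does not reintroduce weakening or contraction. We read MELL formulae as types, with $\mathbf 1:=\ !\exists X.X$.

**Proposition 16 (Soundness and completeness for MELL; proof in App. D).** A MELL formula is inhabited in $\lambda_{\mathsf{CLD}}$ if and only if it is provable in MELL.

**Erased proofs.** Since types may mention a linear hypothesis for free, one might expect that an erased proof could use it for free as well:
$$\frac{\Delta;\Gamma\vdash r:s_1\doteq s_2\qquad\Delta;\Gamma\vdash t:C\{y:=s_1\}}{\Delta;\Gamma\vdash t:C\{y:=s_2\}}\,\text{erase}$$
In an intuitionistic theory, forgetting linearity turns this rule into ordinary equality reflection. In the presence of contraposition it is unsound.

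**Proposition 17 (Proof in App. D).** In $\lambda_{\mathsf{CLD}}$ extended with (erase), every type is inhabited.

## 6 Related Work and Conclusions

**Linear Dependent Types.** The distinction between mentioning and consuming a variable follows McBride [14] and Atkey [1]. Fu and Xi [7] and Doré [6] also allow types to mention linear programs. Speight and van der Weide [25] model impredicativity in a theory whose types depend on unrestricted variables only. None of these systems has an involutive negation. Spiwack [26] explores dependent types over a classical linear sequent calculus close to our syntax. We know of no normalization theorem for his systems.

**Classical Dependent Types.** Lepigre [13] allows dependency on terms equivalent to values, and our use of untyped terms as indices follows that style. Miquey [15] uses a syntactic restriction together with delimited continuations, and [16] develops a polarized approach. Pédrot and Tabareau [22] show that observable effects, substitution and dependent elimination are jointly inconsistent. Thm. 14 agrees with their result: linear control produces no closed natural numbers other than numerals.

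**Functional Interpretations.** The exchange of indices under negation, and the nondependent form of the tensor clause, come from de Paiva's Dialectica models [20]. Shirahata [24] and Oliva [19] give syntactic versions, and Hedges [9] allows general truth values. Our clause for $!$ follows [19]. Challenges are linear counterparts of Pédrot's reverse translations [21]. Dialectica models of intuitionistic dependent types appear in [17, 21]. Nets and orthogonality candidates are due to Girard [8].

What is new here is to let the Dialectica witness of a term serve as the value on which types depend, and to index reducibility candidates by witnesses and challenges. This validates dependent elimination and contraposition together.

**Future Work.** We have not shown that (red) is admissible in the system without it. Our decidability result concerns typable terms. A type-checking algorithm would also need annotations and formation rules for the terms inside types. Finally, types are not themselves terms in $\lambda_{\mathsf{CLD}}$, and a hierarchy of first-class universes remains to be studied.

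## Appendix A. Equivalence and Confluence

**Proof of Lem. 3.** Replacing $(\mu a.c)\bowtie s$, or its mirror image, by $c\{a:=s\}$ preserves the net. It decreases size because $a$ occurs once. Repeating this gives a flat representative.

In a flat expression, follow the wire from the principal port of a cell.

- If the cell is not a side of a command, the wire ends at a root or an auxiliary port.
- If the other side of the command is a linear variable $a$, the wire continues to its binder. It ends at a loose end if $a$ is free, and at an auxiliary port if $a$ is bound by a pair pattern. If the binder is $\mu a.c$, that term is not a side of a command, so the wire again ends at a root or an auxiliary port.
- Otherwise, by flatness, the other side is a cell.

Only the last case gives a cut.

The first axiom deletes two cells and connects their auxiliary wires. The second deletes two cells and replaces each cell $u$ pointing to the deleted binder with a copy of the box. The third replaces two cells with an instance of the box. The last two replace a cell with a net determined by its labels. All these operations depend only on the net. ∎

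**Proof of Prop. 4.** Regard the inclusion of numerals into terms as a unary symbol. The axioms are then left-linear and have no overlaps, so they form an orthogonal combinatory reduction system.

Let $F$ be a set of redexes of the net $N$ of some term. Choose a flat representative $t$. By Lem. 3, $F$ is a set of $\to_\beta$ redexes of $t$. Their residuals remain syntactic redexes, so developments of $F$ in $N$ and in $t$ correspond step by step. Hence all complete developments in $N$ end in the same net $N/F$.

Write $N\Rightarrow N/F$. Given two sets $F$ and $G$, we can develop $F\cup G$ by first developing $F$ and then the remaining residuals. Thus $N/F\Rightarrow N/(F\cup G)$, and symmetrically $N/G\Rightarrow N/(F\cup G)$. So $\Rightarrow$ has the diamond property. Its transitive closure is $\twoheadrightarrow$. ∎

## Appendix B. Invariance and Expansion

**Proof of Lem. 8.**

*Substitution.* Put $\gamma'=\gamma[a:=|s|_\gamma]$. We claim that
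$$
\begin{array}{rcll}
|t\{a:=s\}|_\gamma&=&|t|_{\gamma'}\\
|t\{a:=s\}|^b_\gamma(g)&=&|t|^b_{\gamma'}(g)&\text{if }b\in\mathsf{fv}(t)\setminus\{a\}\\
|t\{a:=s\}|^b_\gamma(g)&=&|s|^b_\gamma(|t|^a_\gamma(g))&\text{if }b\in\mathsf{fv}(s).
\end{array}
$$
The last two equations also hold for commands, without $g$. The first two also hold for the substitution of an unrestricted variable, or of a numeral $w$ for $n$ with $\gamma'=\gamma[n:=\gamma(w)]$.

All follow by simultaneous induction, unfolding one clause of Def. 7 in each case. For example, if $a\in\mathsf{fv}(t_1)$ and $b\in\mathsf{fv}(s)$, then
$$|t_1\{a:=s\}\bowtie t_2|^b=|t_1\{a:=s\}|^b(|t_2|)=|s|^b\big(|t_1|^a(|t_2|)\big)=|s|^b\big(|t_1\bowtie t_2|^a\big).$$
Under a binder, one uses that its variables are not free in $s$.

*Pre-reduction.* Def. 7 is compositional, so it suffices to check the axioms. For the pair axiom, the substitution equations show that both sides give a variable $k$ the following challenge:
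$$
\begin{array}{ll}
|c|^k_{\gamma[a:=|t|,\,b:=|s|]}&\text{if }k\in\mathsf{fv}(c)\\
|t|^k\big(|c|^a_{\gamma[b:=|s|]}\big)&\text{if }k\in\mathsf{fv}(t)\\
|s|^k\big(|c|^b_{\gamma[a:=|t|]}\big)&\text{if }k\in\mathsf{fv}(s).
\end{array}
$$
For the exponential axiom, both sides give $|c|^k_{\gamma[u:=|t|]}$. For the $\mathsf{case}$ axiom, both give $|s|^k(|t|_{\gamma[n:=\gamma(w)]})$. The two sides of a $\mathsf{rec}$ axiom have equal values and no free linear variables.

*Structural equivalence.* By induction on box depth, we recover values and challenges from the net alone. Fix $\gamma$ and $g$, and consider the cells outside boxes. Number the principal port of a cell $0$, and its auxiliary ports $1,2$.

Let $\theta$ range over partial maps from the auxiliary ports of $\mu\langle a,b\rangle$ cells to $D$. For each port or loose end $q$, introduce an unknown $O_\theta(q)\in D$, the value *sent* along its wire. Let $I_\theta(q)$, the value *received*, be the value sent from the other end of that wire. Impose these equations.

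- The root sends $g$, and the loose end $a$ sends $\gamma(a)$.
- A pair cell has $O_\theta(0)=(I_\theta(1),I_\theta(2))$, $\ O_\theta(1)=I_\theta(0)\blacktriangledown I_\theta(2)$ and $O_\theta(2)=I_\theta(0)\bullet I_\theta(1)$.
- A $\mu\langle a,b\rangle$ cell has $O_\theta(0)=(\boldsymbol\lambda d.I_{\theta[1:=d]}(2),\ \boldsymbol\lambda d.I_{\theta[2:=d]}(1))$. For $j=1,2$, the value $O_\theta(j)$ is $\theta(j)$ if that is defined, and the $j$-th component of $I_\theta(0)$ otherwise.
- Every other cell sends from port $0$ the value given in Def. 7. A $\mathsf{case}$ cell also has $O_\theta(1)=\bigcup_{i\in I_\theta(0)}|t|_{[n:=i]}$. In these formulae, a variable bound by a $\mu!u$ cell at this level receives $I_\theta(0)$ of that cell. Other free variables receive their values from $\gamma$.

By the induction hypothesis, the values of boxes depend only on their nets. For each fixed domain of $\theta$, regard $O_\theta(q)$ as a continuous function of the values of $\theta$. The equations are continuous, so they have a least solution, and it depends only on the net. It remains to show that, for empty $\theta$, this solution agrees with Def. 7.

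Let $r$ be an occurrence of a subterm or subcommand outside boxes, and let $\theta$ be undefined on the cells of $r$. Say that a value enters $r$ *stably* if it is the same under every extension of $\theta$ to ports of cells of $r$. For any valuation $\delta$, we prove the following by induction on $r$.

- (a) If $r$ is a term and each free variable stably receives its $\delta$-value, then under $\theta$ the value $|r|_\delta$ leaves $r$ through its root.
- (b) If each free variable other than $a$ stably receives its $\delta$-value, and $h$ stably enters through the root, then under $\theta$ the value $|r|^a_\delta(h)$ leaves $r$ through $a$. For commands, omit $h$.

*Case $r_1\bowtie r_2$*, with $a$ in $r_1$ (the other case is symmetric). For each extension $\theta'$ of $\theta$ to cells of $r_1$, claim (a) applies to $r_2$ and $\theta'$. So $|r_2|_\delta$ stably enters $r_1$, and (b) for $r_1$ concludes.

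*Case $\langle r_1,r_2\rangle$.* Claim (a) follows from (a) for the components. Claim (b) follows as for commands, with $h\blacktriangledown|r_2|_\delta$ entering $r_1$, or $h\bullet|r_1|_\delta$ entering $r_2$.

*Case $\mu p.c$.* For (b), the variables of $p$ stably receive in $c$ their values under $\delta[p:=h]$, so (b) applies to $c$. Claim (a) for $\mu a.c$ is (b) for $c$. Claim (a) for $\mu\langle a,b\rangle.c$ follows from (b) for $c$, applied with $\theta[1:=d]$ and with $\theta[2:=d]$.

*Case $\mathsf{case}(n.t;s)$.* For (b), the value $\bigcup_{i\in h}|t|_{\delta[n:=i]}$ stably enters $s$, so (b) applies to $s$.

A linear variable is a bare wire, and all remaining instances are the defining equations. Taking $r$ to be the whole expression finishes the proof. ∎

**Proof of Lem. 9.** Call the terms and commands named in the statement the *components*. The net of each component is a box, or is disconnected from the displayed cells, or is attached only to auxiliary ports or to the $\mathsf{rec}$ cell. Thus every clash, and every redex except the displayed one, lies within a component. This remains true after reducing the components.

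A reduction that stays within the components is finite and meets no clash. A reduction that eventually contracts the displayed redex reaches a reduct of $c'$, because reduction is compatible with substitution. That reduct is safe. ∎

## Appendix C. Adequacy and its Consequences

**Proof of Lem. 12.** Put $\gamma'=\gamma[p:=d]$ and $f=|\mu p.c|_\gamma$. We first show that $(\mu p.c)\rho$ is orthogonal to the generators of $[\![P]\!]_\gamma(d,f)$. We use throughout that the challenge to a variable is independent of that variable's value.

1. *$P=A$ and $p=a$.* Here $f=|c|^a_{\gamma'}$. For any $t\in[\![A]\!]_\gamma(d,f)$, the substitution $\rho[a:=t]$ is compatible for $c$ at $\gamma'$. Hence $t\bowtie(\mu a.c)\rho\equiv c\rho\{a:=t\}$ is safe.
2. *$P=\exists\xi.A$.* A generator lies in some $[\![A]\!]_{\gamma[\xi:=V]}(d,f)$. Argue as in case 1 at $\gamma'[\xi:=V]$. Freshness of $\xi$ preserves $f$ and the compatibility of $\rho$.
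3. *$P=\Sigma x{:}A.B$.* Write $d=(d_1,d_2)$. Then $f\blacktriangledown d_2=|c|^a_{\gamma'}$ and $f\bullet d_1=|c|^b_{\gamma'}$. The conditions on a generator $\langle t,s\rangle$ therefore say exactly that $\rho[a:=t,b:=s]$ is compatible for $c$ at $\gamma'$. So $c\rho\{a:=t\}\{b:=s\}$ is safe, and Lem. 9 applies.
4. *$P=\ !A$.* For a generator $!t$, the substitution $\rho[u:=t]$ is compatible at $\gamma'$. So $c\rho\{u:=t\}$ is safe, and Lem. 9 applies.

In each case we may instantiate the variables of $p$ with unrestricted variables, which belong to every candidate. Hence $c\rho$ and $(\mu p.c)\rho$ are safe. Conclude by (2). ∎

**Proof of Thm. 13.** We check that each rule preserves $\models$. Fix $\gamma$, $g$ and a substitution $\rho$ compatible for the conclusion.

- **(ax), (uax).** These are the two compatibility conditions.

- **(cut).** By Def. 7, $\rho$ is compatible for $t$ at $(\gamma,|s|)$ and for $s$ at $(\gamma,|t|)$. Thus $t\rho\in[\![A]\!](|t|,|s|)$ and $s\rho\in[\![A]\!](|t|,|s|)^\perp$.

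- **(iΣ).** The substitution is compatible for $t$ at $(\gamma,g\blacktriangledown|s|)$ and for $s$ at $(\gamma,g\bullet|t|)$. So $\langle t,s\rangle\rho$ is a generator.

- **(i!).** There are no linear hypotheses, so $\rho$ is compatible for $t$ at $(\gamma,h)$ for every $h$. Hence $!t\rho$ is a generator.

- **(i∃), (iNat), (i≐).** The instantiated subject is a generator.

- **(conv), (red).** Convertible types have equal interpretations. Reduction preserves values and challenges by Lem. 8, and candidates are closed under it.

- **(refute).** We have $|\mu p.c|^a_\gamma(g)=|c|^a_{\gamma[p:=g]}$. By freshness, $\rho$ is compatible for $c$ at $\gamma[p:=g]$. Apply Lem. 12 with $d=g$.

- **(elim).** The variable $k$ in the abbreviation is fresh, so assume $\gamma(k)=g$. Put
$$d=|s|_\gamma\qquad\gamma'=\gamma[p:=d]\qquad c=t\bowtie k\qquad f=|\mu p.c|_\gamma.$$
By Def. 7, $t[p:=s]$ has value $|t|_{\gamma'}$. Its challenge to a variable $a$ of $s$ is $|s|^a_\gamma(f)$, and its challenge to a variable $a$ of $t$ is $|t|^a_{\gamma'}(g)=|c|^a_{\gamma'}$. The first premise therefore gives $s\rho\in[\![P]\!]_\gamma(d,f)$.

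  Let $e\in[\![C]\!]_{\gamma[z:=d]}(|t|_{\gamma'},g)^\perp$. We must show that $t[p:=s]\rho\bowtie e$ is safe. By the second premise and the cases (ax) and (cut),
$$\Delta;\Gamma',k:C\{z:=p\}^\perp,\Theta\models c.$$
By (1), $[\![C\{z:=p\}]\!]_{\gamma'}=[\![C]\!]_{\gamma[z:=d]}$. Moreover $|c|^k_{\gamma'}=|t|_{\gamma'}$. Hence $\rho[k:=e]$ is compatible for $c$ at $\gamma'$, and Lem. 12 gives $\mu p.(t\rho\bowtie e)\in[\![P]\!]_\gamma(d,f)^\perp$. Thus
$$t[p:=s]\rho\bowtie e\ \equiv\ s\rho\bowtie\mu p.(t\rho\bowtie e)$$
is safe.

- **(eNat).** Put $d=|r|_\gamma$. The conclusion has value $d'=\bigcup_{i\in d}|t|_{\gamma[n:=i]}$ and challenges $|r|^a_\gamma(\varnothing)$. So $r\rho\in[\![\mathsf{Nat}]\!](d,\varnothing)$. Let $t'$ be $t\rho$ with $n$ left free. The second premise gives
$$t'\{n:=\bar i\}\in[\![C]\!]_{\gamma[z:=\{i\}]}(|t|_{\gamma[n:=i]},g)\quad\text{for every }i.$$
In particular, $t'$ is safe.

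  Let $e\in[\![C]\!]_{\gamma[z:=d]}(d',g)^\perp$. Since $t[n:=r]\rho\bowtie e\equiv r\rho\bowtie\mathsf{case}(n.t';e)$, it suffices to show that $\mathsf{case}(n.t';e)\in[\![\mathsf{Nat}]\!](d,\varnothing)^\perp$. This term is safe. A generator $\bar i$ exists only if $d=\{i\}$, and then $t'\{n:=\bar i\}\bowtie e$ is safe. Conclude by Lem. 9 and (2).

- **(e≐).** Argue as for (eNat). The second premise makes $t\rho$ safe in all cases. A generator exists only if $|r|=\{0\}$ and $|s_1|=|s_2|$. In that case the conclusion has value $|t|$, and the two instances of $C$ have the same interpretation.

- **(rec).** Let $d_i$ be as in Def. 7, and let $R_i=\mathsf{rec}(\bar i;t;n.u.s)\rho$. Both boxes of $R_i$ are safe, by the premises with $n:=0$ and a variable for $u$. We show by induction on $i$ that
$$R_i\in\textstyle\bigcap_h[\![C]\!]_{\gamma[n:=i]}(d_i,h).$$
The contractum of $R_0$ lies in the required set by the first premise. The contractum of $R_{i+1}$ does so by the second premise, at $\gamma[n:=i,u:=d_i]$ and with $R_i$ substituted for $u$. Apply Lem. 9 against each element of each orthogonal. ∎

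**Lemma 18.** Every closed safe term reduces to a constructor. No closed command is safe.

*Proof.* Consider flat normal forms. A closed $\mathsf{rec}$ is always a redex, so a closed normal term is a constructor or has the form $\mu a.c$. In a closed flat normal command both sides are therefore constructors, and they form a clash.

Now consider a closed flat normal term $\mu a.(r\bowtie s)$ without clashes, with $a$ in $s$, say. Then $r$ is a constructor. By flatness, $s$ is either $a$ or a constructor. The latter would give a redex or a clash. So $s=a$, and the term is equivalent to $r$. ∎

**Lemma 19.** If $\cdot\,;\cdot\vdash t:\Sigma x{:}\mathsf{Nat}.B$ and $t\twoheadrightarrow\langle\bar i,s\rangle$, then $B\{x:=\bar i\}$ is inhabited. This also holds in any extension of the typing rules.

*Proof.* Under $a:\mathsf{Nat}$ and $b:B\{x:=a\}$, the term $r=((\lambda k.k)[n:=a])\bullet b$ has type $B\{x:=a\}$. Apply (elim) with $C=B[\langle x,y\rangle:=z]$, where $y$ is fresh. Then $r[\langle a,b\rangle:=t]$ has type $B[\langle x,y\rangle:=t]\simeq B\{x:=\bar i\}$. ∎

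**Proof of Thm. 14.**

1. Choose any $\gamma$ and $g$, and let $\rho$ send all declared variables to unrestricted variables. It is compatible, so $t\rho$ is safe by Thm. 13. Hence $t$ is safe. By Prop. 4, normal forms are unique up to $\equiv$, and two typable terms are convertible exactly when their normal forms have isomorphic nets. Normal forms can be computed using Lem. 3.

2. Inhabitants of $A$ and $A^\perp$ form a typable command. After substituting numerals for its numeral variables, Thm. 13 gives a closed safe command. This contradicts Lem. 18.

3. For every safe $s\in\mathcal T$, Lem. 9 and (2) show that $\mathsf{case}(n.u;s)$ is orthogonal to every $[\![\mathsf{Nat}]\!](d,g)$. A closed $t:\mathsf{Nat}$ thus reduces to a constructor that does not clash with a $\mathsf{case}$. That constructor is a numeral $\bar i$. By Lem. 8, $|t|=\{i\}$, which determines $i$.

   Suppose that $t\doteq s$ is inhabited and $|t|\ne|s|$. By Thm. 13, some closed term belongs to $\mathsf{cl}\,\varnothing$, and so is orthogonal to every safe term. It reduces to a constructor. But every constructor clashes with $0$ or with $!0$, a contradiction.

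4. Let $e=\mu\langle a,b\rangle.(a\bowtie\mathsf{case}(n.u;b))$. By the first observation in item 3, Lem. 9 and (2), $e$ is orthogonal to every $[\![\Sigma x{:}\mathsf{Nat}.B]\!]_\gamma(d,g)$. So $t\bowtie e$ is safe. By Lem. 18, $t$ reduces to a constructor, which must be a pair $\langle r,s\rangle$. The reduct $r\bowtie\mathsf{case}(n.u;s)$ is safe, so $r$ reduces to a numeral. Conclude by Lem. 19. ∎

## Appendix D. Expressiveness and Limits

**Proof of Prop. 15.** For $t:\Sigma y{:}\,!B.\,!R$, define
$$\mathsf{fst}\,t:=a[!v:=b][\langle a,b\rangle:=t]\qquad\mathsf{snd}\,t:=v[!u:=a][!v:=b][\langle a,b\rangle:=t].$$
Then $\mathsf{fst}\,t:\ !B$ and $\mathsf{fst}\langle a,!v\rangle\twoheadrightarrow a$. Type the three eliminations of $\mathsf{snd}\,t$, from the inside out, taking $C$ to be $R\{y:=a\}$, then $R\{y:=\mathsf{fst}\langle a,z\rangle\}$, then $R\{y:=\mathsf{fst}\,z\}$. This gives $\mathsf{snd}\,t:R\{y:=\mathsf{fst}\,t\}$. The required inhabitant is
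$$\lambda b.\ \langle\lambda a.\,\mathsf{fst}(u\bullet a),\ \lambda a.\,\mathsf{snd}(u\bullet a)\rangle[!u:=b].\qquad∎$$

**Proof of Prop. 16.** *Completeness.* Represent a sequent $\vdash A_1,\dots,A_j$ by a command typed under $a_1:A_1^\perp,\dots,a_j:A_j^\perp$. The axiom, cut, tensor and par rules become
$$a\bowtie b\qquad\mu a.c\bowtie\mu b.c'\qquad k\bowtie\langle\mu a.c,\mu b.c'\rangle\qquad k\bowtie\mu\langle a,b\rangle.c.$$
Hypotheses $a:\ !A$ and $u:A$ can be exchanged using $!u\bowtie\mu a.c$ and $a\bowtie\mu!u.c$. Together with (uax), (i!) and weakening of $\Delta$, this gives the four exponential rules. The type $\mathbf 1$ is inhabited by $!0$ and can be weakened, which gives the unit rules.

*Soundness.* Fix a phase model, and repeat Def. 10 with facts in place of candidates, keeping all indices unchanged. The clause for $\Sigma$ becomes the tensor of the two facts. The clause for $!$ becomes $!$ of the intersection, and the clause for $\exists$ becomes a join. The clauses for $\mathsf{Nat}$ and $\doteq$ give $\mathbf 1$ when there is a generator, and the least fact $\mathbf 0$ otherwise.

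Let $H$ be the tensor of the facts in Def. 11, with $!$ applied to those from $\Delta$. By induction on derivations, $H\subseteq[\![A]\!]_\gamma(|t|_\gamma,g)$ for terms and $H\subseteq\bot$ for commands. The index calculations are those of App. C. Each remaining step is a law of facts, with the $\Delta$ part weakened or duplicated as needed.

- (ax), (uax), (cut) and (iΣ) use identity, dereliction, $F\otimes F^\perp\subseteq\bot$ and monotonicity of tensor.
- (i!) uses intersection followed by promotion. (i∃) uses inclusion in a join. (iNat) and (i≐) use weakening.
- Lem. 12 becomes the law that $H\otimes F_j\subseteq\bot$ for all $j$ implies $H\subseteq(\bigvee_jF_j)^\perp$. This gives (refute) and, using $F^{\perp\perp}=F$, also (elim).
- In (eNat) and (e≐), either the eliminated fact is $\mathbf 0$, so that $H=\mathbf 0$, or it is $\mathbf 1$ and the second premise applies.
- (rec) follows by induction on $i$, promoting the previous stage. (conv) and (red) follow from Lem. 8.

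Interpret the atoms by constant families. Every MELL formula then denotes the constant family at its usual phase interpretation. For the unit, this uses $!\top=\mathbf 1$. An inhabited formula is therefore valid in every phase model, and hence provable. ∎

**Proof of Prop. 17.** A hypothesis of type $\bar1\doteq0$ yields any type $A$: apply (e≐) to $0:\mathsf{Nat}$ with $C=\mathsf{If}(y,A,\mathsf{Nat})$. Put
$$E:=(0\doteq\bar1)\qquad P:=\Sigma x{:}\mathsf{Nat}.\,(x\doteq0)\otimes E^\perp.$$
We can derive
$$k:P^\perp\vdash\mu b.(k\bowtie\langle0,\langle0,b\rangle\rangle):E.$$
Apply (erase) to $k$ with $C=\mathsf{If}(y,P^\perp,(\mathsf{Nat}\otimes\mathsf{Nat})^\perp)$. This gives $k:P^\perp\vdash k:(\mathsf{Nat}\otimes\mathsf{Nat})^\perp$. Hence $\mu k.(k\bowtie\langle\bar1,0\rangle)$ inhabits $P$, and it is equivalent to $\langle\bar1,0\rangle$.

By Lem. 19, $(\bar1\doteq0)\otimes E^\perp$ is inhabited. Eliminate this pair, use its first component to obtain $E^\perp\multimap A$, and apply the result to its second component. ∎
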